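\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Neg}{\operatorname{neg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Scirc}{{\mathring S}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Geometric veering triangulations are exponentially rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a random walk of length $n$ on the mapping class group produces a veering triangulation with linearly many negatively oriented tetrahedra, outside an event of exponentially small probability. This proves the exponential decay conjectured by Worden. We obtain the analogous power saving for closed Teichm\"uller geodesics, separately in each component of each stratum of complex dimension at least three. The proofs use no computer calculations: the negative tetrahedra come from twisting along flat cylinders and hyperbolic Dehn filling.
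\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\varphi$ be a pseudo-Anosov homeomorphism of an oriented surface $S$, and let $\mathring M_\varphi$ be its mapping torus with the singular orbits removed. Agol \cite{Ago} constructed a canonical ideal triangulation $\tau_\varphi$ of this manifold, the \define{veering triangulation}. When the tetrahedra of $\tau_\varphi$ are straightened in the complete hyperbolic metric, each becomes positively oriented, flat, or negatively oriented. One calls $\tau_\varphi$ \define{geometric} if all of them are positively oriented. We write $\Neg(\varphi)$ for the number that are negatively oriented.

Agol asked if $\tau_\varphi$ is always geometric, and Hodgson, Issa, and Segerman found counterexamples by computer \cite{HIS}. On the basis of large experiments, Worden \cite{Wor} conjectured that the probability of a simple random walk giving a geometric triangulation decays exponentially whenever the complexity $\xi(S)=3\,\mathrm{genus}(S)-3+\#\{\text{punctures}\}$ is at least $2$. Futer, Taylor, and Worden \cite{FTW} proved that this probability tends to $0$, and that the same is true when closed geodesics in moduli space are counted by length. Their results come with no rate, concern the principal stratum, and rest on six examples certified by computer.

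We remove these three limitations. Recall that $\varphi$ is \define{principal} if its foliations have one prong at each puncture and three prongs at every other singularity. A probability measure $\mu$ on $\Mod(S)$ defines a random walk $\omega_n$, the product of $n$ independent samples of $\mu$. Let $\Gamma_\mu$ be the semigroup generated by the support of $\mu$.

\begin{theorem}\label{thm:walk}
Suppose $\xi(S)\ge2$, and let $\mu$ be any probability measure such that $\Gamma_\mu$ is a finite-index subgroup of $\Mod(S)$. Then there are $c,C>0$ such that, for all $n$,
\[
\mathbb P\big(\omega_n\text{ is a principal pseudo-Anosov and }\Neg(\omega_n)\ge cn\big)\ \ge\ 1-Ce^{-cn}.
\]
\end{theorem}

No moment condition is imposed. For simple random walks, Theorem~\ref{thm:walk} gives the exponential bound in Worden's conjecture, although we do not identify the rate. By the Borel--Cantelli lemma, it also implies \cite[Theorem 1.1]{FTW}.

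Our second result concerns closed geodesics. Let $\G(L)$ be the set of conjugacy classes of pseudo-Anosovs on $S$ with dilatation at most $e^L$. For a component $\Q$ of a stratum of quadratic differentials, take $S$ to be punctured at the poles, and let $\G_\Q(L)\subset\G(L)$ consist of the classes whose axes lie in $\Q$. We follow Eskin, Mirzakhani, and Rafi \cite{EMR} in counting within the pure mapping class group. This differs from the convention of \cite{FTW} only when $S$ has two or more punctures.

\begin{theorem}\label{thm:count}
Let $\Q$ be a component of a stratum without regular marked points, of complex dimension at least $3$. Then there are $c,C>0$ such that, for all $L$,
\[
\big|\{[\varphi]\in\G_\Q(L):\Neg(\varphi)<cL\}\big|\ \le\ Ce^{-cL}\,|\G_\Q(L)|.
\]
The same holds with $\G(L)$ in place of $\G_\Q(L)$, for every $S$ with $\xi(S)\ge2$.
\end{theorem}

Strata of abelian differentials are included, by squaring. Outside the principal stratum, even the qualitative statement appears to be new.

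As in \cite{FTW}, each theorem has two independent ingredients. We first need one negative tetrahedron. We then need to show that it recurs along a typical axis.

\subsection{Existence of negative tetrahedra}
The first ingredient decides exactly which strata contain an example.

\begin{theorem}\label{thm:exist}
Let $\Q$ be a component of a stratum, with regular marked points allowed. There is a pseudo-Anosov $\varphi$ in $\Q$ with $\Neg(\varphi)>0$ if and only if $\dim_\CC\Q\ge3$.
\end{theorem}

The two strata of dimension $2$ belong to the once-punctured torus and the four-punctured sphere. There, all veering triangulations are geometric by work of Akiyoshi \cite{Aki}, Lackenby \cite{Lac}, and Gu\'eritaud \cite{Gue06}. For principal strata, Theorem~\ref{thm:exist} is \cite[Theorem 1.3]{FTW}, which we reprove by hand. Worden \cite{Wor} also reports work in progress of Schleimer and Segerman that produces infinitely many non-geometric examples by Dehn surgery. In the other direction, experiments of Parlak and Segerman \cite{PS} suggest that drilling further orbits can restore geometricity.

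Here is the idea of the proof. Twist $n$ times along a flat cylinder, and let $n\to\infty$. The core curve becomes a cusp, with holonomy $z\mapsto z+1$. The singularities on the two sides of the cylinder become two periodic sequences in $\CC$, with increments $d_i$ and $d'_j$. Deep in the twist region, the tetrahedra have shapes close to positive multiples of the products $d_id'_j$. Over one period these products sum to $1$. Thus they cannot all lie in the closed upper half-plane unless they are all real. We show that this reality condition is incompatible with Dehn filling along a second cylinder.

\subsection{Recurrence of negative tetrahedra}
For random walks, the second ingredient is the following statement. A semigroup in $\Mod(S)$ is \define{non-elementary} if it contains two pseudo-Anosovs with different axes.

\begin{theorem}\label{thm:general}
Suppose that $\Gamma_\mu$ is non-elementary and contains a principal pseudo-Anosov $g$ with $\Neg(g)>0$. Then the conclusion of Theorem~\ref{thm:walk} holds for $\mu$.
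\end{theorem}

Theorem~\ref{thm:walk} follows at once. Indeed, the principal stratum has dimension $2\xi(S)\ge4$, so Theorem~\ref{thm:exist} supplies such a $g$ in $\Mod(S)$, and a power of $g$ lies in $\Gamma_\mu$.

Under a first moment assumption, Gadre and Maher \cite{GM} showed that $\omega_n$ is eventually principal, and \cite[Corollary 1.5]{FTW} shows that $\tau_{\omega_n}$ is eventually non-geometric. Exponential bounds for being pseudo-Anosov are due to Maher \cite{Mah} for finitely supported $\mu$. Our proof borrows the use of Schottky sets from Gou\"ezel's pivoting method \cite{Gou}, which was adapted to translation lengths in \cite{BCK,Cho}. In place of pivotal times we use a count of cancellation patterns. For closed geodesics, we combine a spectral gap with the classical comparison between periodic orbits and volumes of Bowen balls.

\subsection{Organization}
Section~\ref{sec:back} fixes notation. Section~\ref{sec:persist} converts visits to an open set into negative tetrahedra. Theorems~\ref{thm:general} and~\ref{thm:count} are proved in Sections~\ref{sec:walk} and~\ref{sec:count}. Sections~\ref{sec:twist} and~\ref{sec:fill}, which do not depend on Sections~\ref{sec:persist}--\ref{sec:count}, prove Theorem~\ref{thm:exist}.

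\section{Background}\label{sec:back}

\subsection{Strata}
Let $\Scirc$ be the complement of a finite nonempty set $Z$ in a closed oriented surface. A \define{stratum} consists of the quadratic differentials with prescribed orders $\ge-1$ along $Z$ and no other zeros or poles, where we also prescribe whether they are squares of abelian differentials. All points of $Z$ are called \define{singularities}; those of order $0$ are \define{regular marked points}.

For a component $\Q$ of a stratum in moduli space, we write $\Q^1$ for its unit area locus and $\widetilde\Q$ for its preimage in the space of marked differentials on $\Scirc$. Period coordinates model $\widetilde\Q$ on $V\otimes\CC$, where $V$ is a real cohomology group on which mapping classes act preserving a lattice. Its dimension is
\[
h=\dim_\CC\Q=\begin{cases}1-\chi(\Scirc)&\text{for squares,}\\-\chi(\Scirc)&\text{otherwise.}\end{cases}
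\]
Lebesgue measure induces the Masur--Veech probability measure $\lambda$ on $\Q^1$. It has full support and is invariant under $\SL_2(\RR)$. The Teichm\"uller flow is the action of $\Phi^t=\mathrm{diag}(e^t,e^{-t})$.

A pseudo-Anosov $\varphi$ determines a unit area differential $q_\varphi$, up to the flow. We take $Z$ to consist of its singularities and the punctures of $S$, and say that $\varphi$ is \define{in} the component containing $q_\varphi$. The orbit of $q_\varphi$ closes up after time $\ell(\varphi)$, the logarithm of the dilatation.

\subsection{Veering triangulations}
We use Gu\'eritaud's description \cite{Gue16}. Suppose $q\in\widetilde\Q$ has no horizontal or vertical saddle connection. A \define{maximal rectangle} is an immersed rectangle with horizontal and vertical sides, with no singularity inside and with a singularity in the interior of each side. These four singularities span a tetrahedron, and the tetrahedra form an ideal triangulation $\tau_q$ of $\Scirc\times\RR$. The foliations of $q$ are the ending laminations of a hyperbolic structure $N_q$ on $\Scirc\times\RR$. If $q=q_\varphi$, then $N_q$ is the infinite cyclic cover of $\mathring M_\varphi$, and $\tau_q$ is the lift of $\tau_\varphi$.

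Lift a maximal rectangle to the universal cover. Its left, bottom, right, and top singularities determine parabolic fixed points $z_L,z_B,z_R,z_T\in\partial\mathbb H^3$. The shape of the tetrahedron is recorded by the cross-ratio
\begin{equation}\label{eq:cross}
\frac{(z_B-z_L)(z_R-z_T)}{(z_T-z_L)(z_R-z_B)}.
\end{equation}
The labelling orients every tetrahedron in the same way. Hence, if $\Neg(\varphi)=0$, all the numbers \eqref{eq:cross} for $q_\varphi$ lie in a single closed half-plane bounded by $\RR$.

The following consequence of the Ending Lamination Theorem is the main input that we take from \cite{FTW}.

\begin{proposition}[{\cite[Proposition 6.2]{FTW}}]\label{prop:ftw}
Suppose $q_n\to q$ in $\widetilde\Q$, and none of these differentials has a horizontal or vertical saddle connection. Then each tetrahedron of $\tau_q$ belongs to $\tau_{q_n}$ for large $n$, and its shape in $N_{q_n}$ converges to its shape in $N_q$.
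\end{proposition}

\subsection{The curve graph}
The curve graph $\mathcal C(S)$ is Gromov hyperbolic, and its loxodromic mapping classes are exactly the pseudo-Anosovs \cite{MM}. We fix a vertex $o$ and a constant $\delta$ such that Gromov products satisfy $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$.

The boundary $\partial\mathcal C(S)$ is the space of ending laminations \cite{Kla,Ham}. If a sequence converges to $\Lambda$ in this boundary, then every accumulation point of projective measures on its terms is supported on $\Lambda$. The fixed points $\varphi^\pm$ of a pseudo-Anosov are its invariant laminations, which are uniquely ergodic.

\section{Persistence of negative tetrahedra}\label{sec:persist}

We begin by showing that separate visits to a suitable open set produce different negative tetrahedra.

\begin{lemma}\label{lem:visits}
Let $g$ be a pseudo-Anosov in $\Q$ with $\Neg(g)>0$. Then $q_g$ has an open neighborhood $U\subset\Q^1$ with the following property. If $\varphi$ is a pseudo-Anosov in $\Q$, and $\Phi^tq_\varphi\in U$ for $k$ times $t$ that are pairwise at least $1$ apart in $\RR/\ell(\varphi)\ZZ$, then $\Neg(\varphi)\ge k$. In particular, the closed orbit of $\varphi$ spends time at most $2\Neg(\varphi)$ in $U$.
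\end{lemma}

\begin{proof}
Fix a negative tetrahedron of $\tau_{q_g}$. By Proposition~\ref{prop:ftw}, it is a negative tetrahedron of $\tau_q$ for every $q$ near $q_g$ that has no horizontal or vertical saddle connection. The width of its rectangle is the largest horizontal length of its edges, and so varies continuously. Choose the neighborhood so that the logarithm of this width stays within $1/4$ of a constant $w$, and let $U$ be its image in $\Q^1$.

The flow changes neither $\tau_q$ nor $N_q$, and it multiplies widths by $e^t$. So a visit at time $t$ gives a negative tetrahedron of $\tau_{q_\varphi}$ whose logarithmic width in $q_\varphi$ is within $1/4$ of $w-t$. The monodromy shifts logarithmic widths by $\pm\ell(\varphi)$. The $k$ tetrahedra therefore remain distinct in $\tau_\varphi$. For the last claim, take a maximal $1$--separated set of visit times.
\end{proof}

In the principal stratum, visits can be detected in the curve graph.

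\begin{lemma}\label{lem:detect}
Let $g\in\Mod(S)$ be a principal pseudo-Anosov with $\Neg(g)>0$. There are neighborhoods $O^\pm\subset\partial\mathcal C(S)$ of $g^\pm$ and a constant $D$ with the following property. Let $\varphi$ be pseudo-Anosov, and let $h_1,\dots,h_k\in\Mod(S)$, with $k\ge1$, satisfy
\[
h_i^{-1}\varphi^\pm\in O^\pm\quad\text{for all }i,\qquad d(h_io,\varphi^mh_jo)>D\quad\text{for all }i\ne j,\ m\in\ZZ.
\]
Then $\varphi$ is principal and $\Neg(\varphi)\ge k$.
\end{lemma}

\begin{proof}
The principal stratum is open among marked differentials on $S$, and puncturing the zeros is locally continuous \cite[Lemma 4.2]{FTW}. So $q_g$ has a relatively compact neighborhood $U_0$, in the space of marked unit area differentials on $S$, which consists of principal differentials and maps into the set $U$ of Lemma~\ref{lem:visits}.

Suppose that pseudo-Anosovs $\varphi_n$ satisfy $\varphi_n^\pm\to g^\pm$. By unique ergodicity, their measured laminations converge projectively to those of $g$. A differential depends continuously on its pair of measured foliations \cite{GaM}, so the axis of $\varphi_n$ eventually meets $U_0$. Hence we can choose $O^\pm$ so that the axis of every pseudo-Anosov with fixed points in $O^\pm$ meets $U_0$.

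Applying this to $h_i^{-1}\varphi h_i$ shows that $\varphi$ is principal, and gives times $t_i$ with $\Phi^{t_i}q_\varphi\in h_iU_0$. If $t_i$ and $t_j$ are less than $1$ apart modulo $\ell(\varphi)$, then some element $h_i^{-1}\varphi^mh_j$ carries a point of $\Phi^{[-1,1]}U_0$ into $U_0$. By proper discontinuity, only finitely many mapping classes do this. A large $D$ excludes them all, and Lemma~\ref{lem:visits} applies.
\end{proof}

\section{Random walks}\label{sec:walk}

In this section we prove Theorem~\ref{thm:general}. We find many copies of a high power of $g$ among the steps of the walk, and show that half of them survive cyclic cancellation.

Choose a pseudo-Anosov $f\in\Gamma_\mu$ having no fixed point in common with $g$. Set $J=2\cdot6^4$. For a large integer $N$, put
\[
s_j=f^jg^{2N}f^{J-j}\quad(1\le j\le J),\qquad \Sigma=\{s_1,\dots,s_J\}.
\]
As $N\to\infty$, we have $s_jo\to f^jg^+$ and $s_j^{-1}o\to f^{j-J}g^-$. In each family, the $J$ limits are distinct. So there is an $R$, independent of the large integer $N$, such that $(s_io|s_jo)_o\le R-\delta$ and $(s_i^{-1}o|s_j^{-1}o)_o\le R-\delta$ for $i\ne j$.

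For $s,s'\in\Sigma$ and $w\in\Mod(S)$, call $(s,w,s')$ \define{straight} if
\[
(s^{-1}o\,|\,wo)_o\le R\qquad\text{and}\qquad((sw)^{-1}o\,|\,s'o)_o\le R.
\]
By hyperbolicity, the first inequality fails for at most one $s$ when $w$ is fixed. The second fails for at most one $s'$ when $s$ and $w$ are fixed. Thus, for every $w$, a uniformly random pair $(s,s')$ fails to give a straight triple with probability at most $2/J$.

\begin{lemma}\label{lem:straight}
For $N$ sufficiently large, the following holds. Let $\varphi=\sigma_1w_1\cdots\sigma_pw_p$, where $\sigma_i\in\Sigma$ and $(\sigma_i,w_i,\sigma_{i+1})$ is straight for every $i\in\ZZ/p\ZZ$. Then $\varphi$ is a principal pseudo-Anosov and $\Neg(\varphi)\ge p$.
\end{lemma}

\begin{proof}
All $O(1)$ terms below are independent of $N$ and of the word. Define $e_i$, for $i\in\ZZ$, by $e_1=1$ and $e_{i+1}=e_i\sigma_iw_i$, so that $e_{i+p}=\varphi e_i$. Put $y_i=e_io$ and $z_i=e_i\sigma_io$. Straightness says that
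\[
(y_i|y_{i+1})_{z_i}\le R,\qquad(y_{i-1}|z_i)_{y_i}\le R.
\]
The first inequality gives $d(y_i,y_{i+1})\ge(z_i|y_{i+1})_{y_i}\ge d(o,\sigma_io)-R$, which is large when $N$ is large. The second then gives $(y_{i-1}|y_{i+1})_{y_i}\le R+\delta$.

By the local-to-global principle for such chains (see \cite[\S3]{Gou}), the points $y_i$ make linear progress, and a geodesic between any two of them passes within $O(1)$ of the intermediate ones, in order. So $\varphi$ is loxodromic, and $y_i\to\varphi^\pm$ as $i\to\pm\infty$. Such a geodesic also passes within $O(1)$ of $z_i$, between $y_i$ and $y_{i+1}$.

If $\sigma_i=s_j$, put $h_i=e_if^jg^N$. Then $y_i$ and $z_i$ are within $O(1)$ of $h_ig^{-N}o$ and $h_ig^No$. The orbit $\langle g\rangle o$ is a quasigeodesic. Hence, for large $l$, a geodesic from $y_{-l}$ to $y_l$ passes within $O(1)$ of $h_ig^{-N}o$, $h_io$, and $h_ig^No$, in this order. It follows that
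\[
(h_i^{-1}\varphi^\pm|g^\pm)_o\ge d(o,g^No)-O(1),\qquad d(h_io,h_{i'}o)\ge d(o,g^No)-O(1)\quad(i\ne i').
\]
Since $h_{i+p}=\varphi h_i$, Lemma~\ref{lem:detect} applies to $h_1,\dots,h_p$ once $N$ is large.
\end{proof}

Fix such an $N$.

\begin{lemma}\label{lem:cancel}
Let $k\ge4$, fix $w_1,\dots,w_k\in\Mod(S)$, and let $\sigma_1,\dots,\sigma_k$ be independent and uniform in $\Sigma$. With probability at least $1-2^{-k}$, the element $\varphi=\sigma_1w_1\cdots\sigma_kw_k$ is a principal pseudo-Anosov with $\Neg(\varphi)\ge k/2$.
\end{lemma}

\begin{proof}
Regard the indices as cyclically ordered, and let $w_{ij}=w_i\sigma_{i+1}\cdots\sigma_{j-1}w_{j-1}$ be the part of the cyclic word strictly between $\sigma_i$ and $\sigma_j$. We delete indices in pairs, leaving the word itself unchanged. At each step, look for consecutive surviving indices $i,j$ such that $(\sigma_i,w_{ij},\sigma_j)$ is not straight, and delete the first such pair. Stop when there is no such pair, or when $\lceil k/4\rceil$ pairs have been deleted.

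If fewer than $\lceil k/4\rceil$ pairs are deleted, more than $k/2$ indices survive, and Lemma~\ref{lem:straight} applies to a conjugate of $\varphi$.

Otherwise the deleted pairs are nested like brackets. Label each index as an opening bracket, a closing bracket, or a survivor. These labels determine the pairs, so at most $3^k$ systems of pairs can arise. Fix one, and order its pairs so that inner pairs come first. For a pair $(i,j)$, the element $w_{ij}$ involves only letters $\sigma_l$ belonging to earlier pairs. Conditioned on all those earlier letters, $(\sigma_i,w_{ij},\sigma_j)$ fails to be straight with probability at most $2/J$. The total probability of this case is thus at most $3^k(2/J)^{k/4}=2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
All the $s_j$ are products of the same number $m$ of elements of the support of $\mu$. Hence $\mu^{*m}=\alpha\nu+(1-\alpha)\nu'$, where $0<\alpha<1$, the measure $\nu$ is uniform on $\Sigma$, and $\nu'$ is a probability measure.

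Group the steps of $\omega_n$ into $\lfloor n/m\rfloor$ blocks and a remainder. Sample each block by first choosing between $\nu$ and $\nu'$. The number $k$ of $\nu$--blocks is binomial, so $k\ge\alpha n/2m$ outside an event of exponentially small probability. Condition on the positions of these blocks and on everything outside them. Then $\omega_n$ is conjugate to a word of the form in Lemma~\ref{lem:cancel}, and the theorem follows.
\end{proof}

\section{Counting closed geodesics}\label{sec:count}

We now prove Theorem~\ref{thm:count}. Let $\Q$ be a component of dimension $h$ without regular marked points. Orbits that stay far out in $\Q^1$ are handled by the following result.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{EMR}}]\label{thm:emr}
As $L\to\infty$, we have $|\G_\Q(L)|\asymp e^{hL}/L$. There is a compact set $K\subset\Q^1$ such that only $O(e^{(h-1/2)L})$ classes in $\G_\Q(L)$ have closed orbits disjoint from $K$.
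\end{theorem}

For the other orbits, we first prove an estimate for $\lambda$ and then transfer it to periodic points.

\begin{proposition}\label{prop:ld}
Let $U'\subset\Q^1$ be open and nonempty. There is $\kappa\in(0,1)$ such that the set $E_T$ of points whose orbits spend time less than $\kappa T$ in $U'$ during $[0,T]$ satisfies $\lambda(E_T)=O(e^{-\kappa T})$.
\end{proposition}

\begin{proof}
Choose a nonempty open set $U''$, a neighborhood $\mathcal N$ of the identity in $\SL_2(\RR)$, and $\eta\in(0,1/2)$, such that $\Phi^{[0,\eta]}\mathcal N^{-1}U''\subset U'$. Apply the shadowing lemma to the uniformly hyperbolic flow $\Phi^t$ on the group $\SL_2(\RR)$. It gives a small symmetric open neighborhood $\mathcal N_0$ of the identity such that any $\gamma_1,\dots,\gamma_n\in\mathcal N_0$ satisfy
\begin{equation}\label{eq:shadow}
\gamma_k\Phi^1\cdots\gamma_1\Phi^1=\epsilon_k\Phi^{t_k}\epsilon_0^{-1}\qquad(1\le k\le n)
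\end{equation}
for some $\epsilon_0,\dots,\epsilon_n\in\mathcal N$ and some times with $t_0=0$ and $\frac12\le t_k-t_{k-1}\le\frac32$.

Let the $\gamma_k$ be independent and Haar-uniform in $\mathcal N_0$. Consider the Markov chain $x_k=\gamma_k\Phi^1x_{k-1}$, where $x_0$ has law $\lambda$, and let $P$ be its operator on $L^2(\lambda)$. The representation of $\SL_2(\RR)$ on the mean-zero subspace $L^2_0(\lambda)$ has no almost invariant vectors \cite{AGY,AR,AG}. So averaging over $\mathcal N_0$ has norm less than $1$ on $L^2_0(\lambda)$ \cite[Appendix G.4]{BHV}, and the same is true of $P$.

Let $F$ be multiplication by $\exp(-\mathbf 1_{U''})$. A unit vector whose norm is almost preserved by $P^*$ is almost constant, while $F$ strictly shrinks the constants. Hence $\|PF\|=\|FP^*\|\le e^{-\beta}$ for some $\beta>0$. If $v_n$ is the number of $k\in\{1,\dots,n\}$ with $x_k\in U''$, then
\[
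\mathbb E(e^{-v_n})=\langle(PF)^n1,1\rangle\le e^{-\beta n},\qquad\text{so}\qquad\mathbb P(v_n\le\beta n/2)\le e^{-\beta n/2}.
\]

Take $n=\lfloor T/2\rfloor$ and fix the $\gamma_k$. The point $\epsilon_0^{-1}x_0$ has law $\lambda$. By \eqref{eq:shadow}, its orbit spends time at least $\eta v_n$ in $U'$ during $[0,T]$. Thus, if $\kappa T\le\eta\beta n/2$, then $\lambda(E_T)$ is at most the conditional probability that $v_n\le\beta n/2$. Averaging over the $\gamma_k$ proves the claim.
\end{proof}

For $q\in\widetilde\Q$ and $v\in V\otimes\CC$, the \define{Avila--Gou\"ezel--Yoccoz norm} is
\[
\|v\|_q=\sup_e\frac{|v(e)|}{|\mathrm{hol}_q(e)|},
\]
where $e$ runs over saddle connections, taken in the orientation double cover if necessary. It defines a complete Finsler metric, invariant under mapping classes and under scaling \cite[\S2.2.2]{AGY}. Along a path of length $r$, the norm of a fixed class changes by a factor of at most $e^r$ \cite[Proposition 5.5]{AG}. Consequently, if $\|v\|_q\le1/2$, the straight path from $q$ to $q+v$ exists in $\widetilde\Q$ and has length at most $-\log(1-\|v\|_q)\le2\|v\|_q$.

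\begin{proposition}\label{prop:closed}
Let $U\subset\Q^1$ be open and nonempty, and let $K\subset\Q^1$ be compact. There is $\kappa\in(0,1)$ such that only $O(e^{(h-\kappa)j})$ classes in $\G_\Q(j)$ have length greater than $j-1$, meet $K$, and spend time at most $\kappa j/2$ in $U$.
\end{proposition}

\begin{proof}
Choose $\epsilon\in(0,1/4)$ and a nonempty open set $U'\subset\Q^1$ whose closed $4\epsilon$--neighborhood lies in the cone over $U$. Let $\kappa$ be given by Proposition~\ref{prop:ld}. We may assume $j\ge3$.

Fix a compact set $\widetilde K\subset\widetilde\Q$ that covers $K$ modulo the finite-index subgroup of $\Mod(\Scirc)$ fixing each pole. Each class being counted has a representative $\varphi$ and a point $q\in\widetilde K$ with $\Phi^\ell q=\varphi q$, where $\ell=\ell(\varphi)$. Define
\[
B_\varphi=\{q+v+iv':\ v,v'\in V,\ \ \|e^\ell v\|_{\Phi^\ell q}\le\epsilon,\ \ \|v'\|_q\le\epsilon\}.
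\]
Directly from the definition of the norm, $\|e^tv\|_{\Phi^tq}$ is nondecreasing in $t$ and $\|e^{-t}v'\|_{\Phi^tq}$ is nonincreasing. So the orbit of each point of $B_\varphi$ stays within $4\epsilon$ of the orbit of $q$ throughout $[0,\ell]$. This has two consequences. First, $B_\varphi$ lies in the closed $4\epsilon$--neighborhood $\widetilde K'$ of $\widetilde K$, which is compact. Second, after normalizing area, $B_\varphi$ projects into the set $E_{j-1}$ of Proposition~\ref{prop:ld}.

The action of $\varphi$ on $V$ preserves volume. Hence the volume of $B_\varphi$ is $e^{-h\ell}$ times the square of the volume of $\{v\in V:\|v\|_q\le\epsilon\}$. By compactness, this is at least a constant times $e^{-hj}$.

The sets $B_\varphi$ have bounded overlap. Indeed, if $q'\in B_\varphi$, then $\varphi^{-1}\Phi^jq'$ lies in the compact set $\Phi^{[0,1]}\widetilde K'$, and this leaves boundedly many possibilities for $\varphi$. Finally, Lebesgue measure on $\widetilde K'$ pushes forward to at most a constant multiple of $\lambda$. The number of classes is therefore $O(e^{hj}\lambda(E_{j-1}))=O(e^{(h-\kappa)j})$.
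\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Theorem~\ref{thm:exist} and Lemma~\ref{lem:visits} provide an open set $U\subset\Q^1$. Take $K$ from Theorem~\ref{thm:emr} and $\kappa$ from Proposition~\ref{prop:closed}. We may discard the $O(e^{(h-1/2)L})$ classes that miss $K$ or have length at most $L/2$. A remaining class with $\Neg(\varphi)<\kappa L/8$ spends time less than $\kappa\ell(\varphi)/2$ in $U$. Summing Proposition~\ref{prop:closed} over $j$ bounds the number of such classes by $O(e^{(h-\kappa)L})$. Since $|\G_\Q(L)|\asymp e^{hL}/L$, the first statement follows.

For the second statement, apply the first to the principal stratum, which has dimension $h=2\xi(S)$. It remains to show that $\G(L)$ contains only $O(e^{(h-1)L})$ non-principal classes. Such a class $\varphi$ lies in one of finitely many strata of dimension $h'\le h-1$, possibly with regular marked points. Forget those points, keeping one if the surface is a flat torus. If $k$ points are forgotten, we obtain a pseudo-Anosov $\bar\varphi$ with the same dilatation, in a stratum of dimension $h'-k$. There are $O(e^{(h'-k)L})$ choices for $\bar\varphi$, by Theorem~\ref{thm:emr} or by the prime geodesic theorem for the modular surface.

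Up to bounded ambiguity, $\varphi$ is determined by $\bar\varphi$ and $k$ of its fixed points. There are $O(e^L)$ fixed points. This follows from the Lefschetz formula for the lifts of $\bar\varphi$ to the orientation double cover: the regular fixed points of each lift have a common index, and its eigenvalues on homology have modulus at most $e^L$. The total is $O(e^{h'L})$, as required.
\end{proof}

\section{Twisting along cylinders}\label{sec:twist}

For the rest of the paper, $\Q$ is a component of dimension $h\ge3$, and regular marked points are allowed. In this section we construct a family of pseudo-Anosovs in $\Q$ and locate some of their tetrahedra.

\subsection{A square-tiled surface}
In a surface tiled by unit squares, we call the horizontal and vertical annuli of squares \define{rows} and \define{columns}. The set $Z$ will consist of vertices of the tiling, but need not contain all of them.

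\begin{lemma}\label{lem:tiled}
There is a square-tiled surface in $\Q$ with a single row, whose core we call $a$, together with a column core $b$ and a horizontal saddle connection $e_0$ disjoint from $b$. These can be chosen so that a regular neighborhood $W$ of $a\cup b$ is either a one-holed torus with $|a\cap b|=1$ or a four-holed sphere with $|a\cap b|=2$.
\end{lemma}

\begin{proof}
Every component of a stratum contains a surface with a single horizontal cylinder \cite{KZ,Lan}; see also \cite{Zor}. Regular marked points can be moved freely, so we place them on the boundary of the cylinder. The two boundary circles are then made of $-\chi(\Scirc)$ saddle connections, each appearing twice. Without leaving $\Q$, we may vary the height, the twist, and the lengths of the saddle connections, provided that the two circles keep equal lengths.

If the differential is a square, there are $h-1\ge2$ saddle connections, and each appears once on each circle. Twist until the two copies of one of them are directly opposite. A vertical line through it closes up after crossing the cylinder once.

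Otherwise there are $h\ge3$ saddle connections, and one of them appears twice on the same circle. As the circles have equal length, we find $e$ appearing twice on the upper circle and $e'$ appearing twice on the lower one. Lengthen $e$ and $e'$ equally until their copies fill more than half of each circle. In a horizontal coordinate, the copies of $e$ are glued by $x\mapsto t-x$, and those of $e'$ by $x\mapsto t'-x$. Twist so that $t=t'$. Some vertical segment joins $e$ to $e'$. It closes up after crossing the cylinder twice, in opposite directions.

In both cases we may take the lengths and twist to be integers and the height to be $1$. Take $b$ to be one of the closed lines above, at a half-integer coordinate. Any unused saddle connection serves as $e_0$.
\end{proof}

Being transverse flat geodesics, $a$ and $b$ are essential and cannot be isotoped apart. After a rotation by $\pi$, we may assume that $e_0$ appears on the upper boundary of the row.

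\subsection{A family of pseudo-Anosovs}
We use a flat version of Penner's construction \cite{Pen}. Let $\mathcal A$ consist of $a$ and the cores of all columns. For positive vectors $x,y\in\RR^{\mathcal A}$, put
\[
\zeta_a=(x_a,y_a),\qquad\zeta_c=(x_c,-y_c)\quad\text{for each column }c.
\]
Replace each square in column $c$ by a parallelogram, sending its horizontal side to $\zeta_c$ and its vertical side to $\zeta_a$. The parallelograms glue to a flat surface $q(x,y)$, marked by the tiling. These surfaces form a connected family containing a rotated and rescaled copy of the original surface. Hence they all lie in $\widetilde\Q$.

For $c\in\mathcal A$, let $E_c$ be the matrix that adds $\sum_{c'}i(c,c')x_{c'}$ to the coordinate $x_c$ and fixes the others. The \define{move along $c$} is $(x,y)\mapsto(E_cx,E_c^{-1}y)$, and it is allowed if $E_c^{-1}y$ is positive. The move adds the holonomy of $c$ to the side $\zeta_c$ that crosses the annulus around $c$. It thus retiles that annulus without changing the flat surface. In terms of the markings, the resulting isometry is a Dehn twist about $c$, whose handedness depends only on $c$.

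Suppose that $c_1\cdots c_N$ is a word using every letter of $\mathcal A$. The matrices $E_{c_N}\cdots E_{c_1}$ and $E_{c_1}\cdots E_{c_N}$ are primitive. Let $x$ and $y$ be their respective Perron--Frobenius eigenvectors. Starting at $(x,y)$, all $N$ moves are allowed, because after $j$ moves the second vector is a positive multiple of $E_{c_{j+1}}\cdots E_{c_N}y$. Since area is preserved, the final pair is $(\Lambda x,\Lambda^{-1}y)$ for some $\Lambda>1$. So the corresponding product of twists is a pseudo-Anosov in $\Q$, and each intermediate surface carries its invariant flat structure.

For positive integers $n$ and $r=(r_1,\dots,r_8)$, let $\varphi_{n,r}$ be the pseudo-Anosov given by the word
\begin{equation}\label{eq:word}
b^{r_1}a^n\,b^{r_2}a^n\cdots b^{r_8}a^n\cdot(\text{each column once}).
\end{equation}

\subsection{Rectangles in a twist region}
Lift the row to a strip in the universal cover, and develop it in the plane using $q(x,y)$. Its lower boundary is a broken line with edges of the form $\zeta_c$, so it moves strictly rightward and downward. Its upper boundary is the translate of this line by $\zeta_a$. Both lines are periodic under the holonomy $H=(X,-Y)$ of $a$, where $X,Y>0$.

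List the singularities on the upper and lower lines, from left to right, as $(p_i)$ and $(p'_j)$. Thus $p_{i+m}=p_i+H$ and $p'_{j+m'}=p'_j+H$ for some $m,m'\ge1$. Choose the indices so that $p_0,p_1$ are the ends of a lift of $e_0$, and so that $p'_0$ lies in the period of the lower line that begins at $p_0-\zeta_a$. These labels depend only on the tiling.

\begin{lemma}\label{lem:rect}
Suppose that $n$ successive moves along $a$ are allowed from $(x,y)$. Let $0\le i<m$, $0\le j<m'$, and $2\le N\le n-2$. Then $q(x,y)$ has a maximal rectangle whose left, bottom, top, and right singularities are $p'_j$, $p'_{j+1}$, $p_{i+Nm}$, and $p_{i+1+Nm}$.
\end{lemma}

\begin{proof}
The hypothesis says that $y_a>nY$. The vector from either of the two lower points to either of the two upper points is $\zeta_a+NH$, up to an error of at most $2X$ horizontally and $2Y$ vertically. Both of its coordinates are therefore positive. So the four points lie in the interiors of the stated sides of a rectangle in the plane.

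By monotonicity, the lower line meets this rectangle exactly in its subpath from $p'_j$ to $p'_{j+1}$, and similarly for the upper line. These two subpaths cut the rectangle into a middle piece, which lies in the strip, and two corner pieces.

The lower subpath has no singularity in its interior. Across it lies another lift of the row, bounded by a monotone line $\gamma$ containing the subpath and by $\gamma-\zeta_a$. Let $z$ be a point of the lower corner piece. That piece has height at most $Y<y_a$, so $z+\zeta_a$ is strictly above and to the right of $p'_j\in\gamma$. Hence $z$ lies between $\gamma-\zeta_a$ and $\gamma$, and the corner piece is contained in the adjacent strip. The upper corner is treated in the same way. Thus the rectangle is immersed in the surface with no singularity inside.
\end{proof}

\section{Negative tetrahedra via Dehn filling}\label{sec:fill}

All the mapping tori of the maps $\varphi_{n,r}$ are fillings of one manifold. We now use its deformation space to prove Theorem~\ref{thm:exist}.

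\subsection{The drilled manifold}
Let $\psi$ be the product of twists given by the last factor of \eqref{eq:word}, and form its mapping torus from $\Scirc\times[0,1]$. Place copies $b_1,a_1,\dots,b_8,a_8$ of $b$ and $a$ on distinct interior levels, in this order. Let $M$ be the complement of this link.

For a link component $c$, let $\mathfrak m_c$ be the meridian and $\mathfrak l_c$ the longitude in its level surface. With suitable orientations, inserting $k$ twists at that level is Dehn filling along $\mathfrak m_c+k\mathfrak l_c$. So $\mathring M_{\varphi_{n,r}}$ is the filling of $M$ with coefficient $n$ on each $a_k$ and $r_k$ on $b_k$. Every level surface missing the link becomes a fiber, whose invariant flat structure is one of the surfaces $q(x,y)$. On the level just before $a_k$, this structure satisfies the hypothesis of Lemma~\ref{lem:rect}.

\begin{lemma}\label{lem:hyp}
The manifold $M$ is hyperbolic.
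\end{lemma}

\begin{proof}
Cut $M$ along the levels containing link components. Each piece is a copy of $\Scirc\times I$ with a curve removed from each end. Since $\psi$ preserves $b$, these two curves are always $a$ and $b$. The cutting surfaces are incompressible, so $M$ is irreducible.

Let $T$ be an incompressible torus meeting the cutting surfaces minimally. The pieces have free fundamental group, so $T$ is cut into incompressible annuli. By Waldhausen \cite[\S3]{Wal}, each annulus is either vertical or parallel into an end of its piece.

In the second case, minimality forces the annulus to enclose the curve $c$ removed from that end, so its boundary curves are isotopic to $c$. The neighboring annuli cannot be vertical, because $a$ and $b$ cannot be made disjoint. Continuing along $T$, we see that all of its annuli enclose $c$. They are nested on both sides of the level of $c$. Hence there are just two, and $T$ is parallel to the torus around $c$.

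If every annulus is vertical, $T$ survives in $\mathring M_{\varphi_{n,r}}$ as a torus transverse to the fibers. The pseudo-Anosov monodromy permutes its curves in a fiber, so those curves are peripheral. Again $T$ is boundary parallel. Finally, $M$ is not Seifert fibered because it has hyperbolic fillings. Thurston's hyperbolization theorem \cite{Thu82} applies.
\end{proof}

We use the Dehn filling theorem in the following form \cite{Thu78,NZ}; see also \cite[Appendix B]{BP}. There is a holomorphic family of representations $\rho\colon\pi_1M\to\SL_2(\CC)$, parametrized by $w=(w_c)$ near $0\in\CC^{16}$, with these properties.
\begin{itemize}
\item At $w=0$, it lifts the holonomy of $M$. The cusps coming from punctures of $\Scirc$ remain parabolic for all $w$.
\item The complex lengths of $\mathfrak l_c$ and $\mathfrak m_c$ are $w_c$ and $w_c\theta_c(w)$, where $\theta_c$ is holomorphic and $\theta_c(0)\notin\RR$.
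\item Both $\rho$ and the functions $\theta_c$ are even in each variable.
\item Suppose that each of the local coordinates
\[
s_c=\frac{w_c}{2\pi i-w_c\theta_c(w)}
\]
is either $0$ or the reciprocal of an integer $n_c$. Then $\rho$ gives the complete structure on the manifold obtained by filling the cusps of the second kind along $\mathfrak m_c+n_c\mathfrak l_c$.
\end{itemize}
Except when taking a limit in Proposition~\ref{prop:real}, we set all $s_{a_k}=0$. We write $s=(s_1,\dots,s_8)$ for the coordinates of $b_1,\dots,b_8$.

\begin{lemma}\label{lem:even}
Let $F(s)$ be holomorphic near $0$ and even in each $w_{b_k}$. If $F(1/r_1,\dots,1/r_8)$ is real for all sufficiently large integers $r_1,\dots,r_8$, then $F$ is constant.
\end{lemma}

\begin{proof}
The holomorphic function $F(s)-\overline{F(\bar s)}$ vanishes on a product of sequences accumulating at $0$. It therefore vanishes identically, and $F$ is real for real $s$.

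Suppose $F$ depends on $s_k$. Fix small real values of the other coordinates for which it still does. Then
\[
F=F_0+\alpha s_k^p+\beta s_k^{p+1}+\cdots,\qquad\alpha,\beta\in\RR,\quad\alpha\ne0,\quad p\ge1.
\]
Changing the sign of $w_{b_k}$ fixes the other coordinates. It sends $s_k$ to
\[
\frac{-s_k}{1+2\theta_{b_k}s_k}=-s_k+2\theta s_k^2+O(s_k^3),
\]
where $\theta$ is the value of $\theta_{b_k}$ at $s_k=0$. Comparing the coefficients of $s_k^p$ and $s_k^{p+1}$ shows that $p$ is even and $\beta=-p\theta\alpha$. So $\theta$ is real. This is impossible, as $\theta$ is close to $\theta_{b_k}(0)$.
\end{proof}

\subsection{The reality condition}
Take $W$ thin, and choose a basepoint $x_0\in\partial W$ on a vertical segment of the tiling that joins $a$ upward to the interior of $e_0$. Lift $x_0$ to the strip of Lemma~\ref{lem:rect}, below $p_0p_1$. For each level $t$ that misses the link, the arc $x_0\times[0,t]$ defines a homomorphism
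\[
\iota_t\colon\pi_1(\Scirc,x_0)\to\pi_1M.
\]
It is injective, since the level is a fiber of a filling. The image of a loop does not change when $t$ crosses the level of a curve that the loop misses.

Let $\alpha$ be the loop that follows a parallel copy of $a$ on its upper side, in the direction of $H$. It has the same image just before and just after $a_k$. Call the corresponding matrix $A_k(s)$. It is parabolic, because it represents a longitude of $a_k$.

The points $p_0,p_1$ correspond to peripheral loops that miss $a\cup b$. They therefore determine parabolic fixed points $P_0(s),P_1(s)$ that are the same at every level. At $s=0$ these points are distinct, because $\iota_t$ is injective. They also differ from the fixed point of $A_k$, which belongs to another cusp of $M$. So we obtain a nonvanishing holomorphic function
\[
u_k(s)=P_1-P_0,\qquad\text{computed in a coordinate where $A_k$ is }z\mapsto z+1.
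\]

\begin{proposition}\label{prop:real}
If $\Neg(\varphi_{n,r})=0$ for all $n$ and $r$, then every $u_k$ is constant.
\end{proposition}

\begin{proof}
Fix large $r_1,\dots,r_8$, and work on the level just before $a_k$. As $n\to\infty$, the holonomy of $\mathring M_{\varphi_{n,r}}$ converges to the representation at $s=(1/r_1,\dots,1/r_8)$. Normalize the limit so that $A_k$ is $z\mapsto z+1$. Let $P_i$ and $P'_j$ be its parabolic fixed points corresponding to $p_i$ and $p'_j$. They are finite, since the limit is the holonomy of a hyperbolic manifold in which $a_k$ is a separate cusp. Put $d_i=P_{i+1}-P_i$ and $d'_j=P'_{j+1}-P'_j$. Periodicity gives
\[
\sum_{i=0}^{m-1}d_i=\sum_{j=0}^{m'-1}d'_j=1.
\]

For each $n$, the cross-ratios \eqref{eq:cross} of $\varphi_{n,r}$ lie in one closed half-plane bounded by $\RR$. Pass to a subsequence on which this half-plane $\mathcal H$ is constant. For fixed large $N$, the rectangles of Lemma~\ref{lem:rect} are present once $n\ge N+2$. Letting $n\to\infty$, we obtain
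\[
\frac{d_i\,d'_j}{(P_i+N-P'_j)(P_{i+1}+N-P'_{j+1})}\in\mathcal H\qquad(0\le i<m,\ \ 0\le j<m').
\]
Multiply by $N^2$ and let $N\to\infty$. Then every $d_id'_j$ lies in $\mathcal H$. Their sum is $1$, so they are all real. In particular $u_k(s)=d_0=\sum_jd_0d'_j$ is real. Now apply Lemma~\ref{lem:even}.
\end{proof}

\subsection{Counting dimensions}
It remains to see that the $u_k$ cannot all be constant.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The case of dimension $2$ was discussed in the introduction. Suppose $\dim_\CC\Q\ge3$ and, for a contradiction, that $\Neg(\varphi_{n,r})=0$ for all $n$ and $r$. By Proposition~\ref{prop:real}, each $u_k$ is a nonzero constant. Conjugate the family holomorphically so that $P_0=0$, $P_1=\infty$, and $A_1$ fixes $1$.

Let $\gamma$ be the component of $\partial W$ through $x_0$. It misses $a\cup b$, so it determines a matrix $C(s)$ that is the same at every level. It is essential in $\Scirc$, since it has $a$ on one side and, if it separates, the ends of $e_0$ on the other. In a torsion-free discrete group, a nontrivial element fixing a parabolic fixed point is parabolic. Thus $C(0)$ cannot fix both $0$ and $\infty$; that is, it is not diagonal.

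Let $\mathcal Z$ be the analytic set on which $s_1=0$, $C(s)=C(0)$, and the other components of $\partial W$ have the same traces as at $s=0$. This imposes at most $1+3+3=7$ equations on $8$ variables. So $0$ is not an isolated point of $\mathcal Z$. We will contradict this in two steps, always working near $0$.

\smallskip
\textbf{Step 1: each $A_k$ is constant on $\mathcal Z$.}
With our normalization, the definition of $u_k$ says that
\[
\pm A_k=\begin{pmatrix}1+u_k^{-1}&z\\z'&1-u_k^{-1}\end{pmatrix},\qquad zz'=-u_k^{-2}.
\]
The component of $W\smallsetminus a$ containing $x_0$ is a pair of pants. Orient $\gamma$ so that $\gamma^{-1}\alpha$ is its third boundary curve. That curve is either parallel to $a$ or a component of $\partial W$. In both cases $\tr(C^{-1}A_k)$ is constant on $\mathcal Z$. Since $C$ is not diagonal, this confines $(z,z')$ to a line, which meets the hyperbola $zz'=-u_k^{-2}$ in at most two points. By continuity, $A_k$ is constant.

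\smallskip
\textbf{Step 2: $s_k=0$ on $\mathcal Z$ for $2\le k\le8$.}
The loop $\alpha$ maps to $A_{k-1}$ just before the level of $b_k$, and to $A_k$ just after it.

Suppose $W$ is a one-holed torus. Then $\alpha$ crosses $b$ once, so the annulus that it sweeps out between these levels is punctured once by $b_k$. Hence $A_{k-1}^{-1}A_k$ is conjugate to $\rho(\mathfrak m_{b_k})^{\pm1}$. By Step 1, this meridian keeps its trace $\pm2$. So $w_{b_k}=0$, and therefore $s_k=0$.

Suppose $W$ is a four-holed sphere. Let $\gamma'$ be the loop that runs from $x_0$ straight across $a$, goes around the component of $\partial W$ that it reaches, and returns. It misses $b$, so it has the same image $D$ on both sides of $b_k$. For suitable signs, $\gamma'\alpha^{\pm1}$ is freely homotopic to another component of $\partial W$, and $\gamma'\gamma^{\pm1}$ is freely homotopic to $b$. Using $\tr(DA)+\tr(DA^{-1})=\tr D\,\tr A$, we conclude that
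\[
\tr D,\qquad\tr(DA_{k-1}),\qquad\tr(DA_k)
\]
are constant on $\mathcal Z$. The constant parabolics $A_{k-1}$ and $A_k$ have distinct fixed points, because they belong to different cusps of $M$. Choose a basis in which one is upper triangular and the other is lower triangular. The three traces then determine the off-diagonal entries of $D$ and the sum of its diagonal entries. As $\det D=1$, at most two matrices are possible, so $D$ is constant. Hence $\tr\rho(\mathfrak l_{b_k})=\tr(DC^{\pm1})$ is constant, and again $s_k=0$.

\smallskip
Thus $0$ is isolated in $\mathcal Z$, a contradiction. Some $\varphi_{n,r}$ therefore has a negatively oriented tetrahedron.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ago} I. Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. \textbf{560} (2011), 1--17.

\bibitem{Aki} H. Akiyoshi, \emph{On the Ford domains of once-punctured torus groups}, RIMS K\=oky\=uroku \textbf{1104} (1999), 109--121.

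\bibitem{AG} A. Avila and S. Gou\"ezel, \emph{Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichm\"uller flow}, Ann. of Math. \textbf{178} (2013), 385--442.

\bibitem{AGY} A. Avila, S. Gou\"ezel, and J.-C. Yoccoz, \emph{Exponential mixing for the Teichm\"uller flow}, Publ. Math. IH\'ES \textbf{104} (2006), 143--211.

\bibitem{AR} A. Avila and M. J. Resende, \emph{Exponential mixing for the Teichm\"uller flow in the space of quadratic differentials}, Comment. Math. Helv. \textbf{87} (2012), 589--638.

\bibitem{BCK} H. Baik, I. Choi, and D. M. Kim, \emph{Linear growth of translation lengths of random isometries on Gromov hyperbolic spaces and Teichm\"uller spaces}, J. Inst. Math. Jussieu \textbf{23} (2024).

\bibitem{BHV} B. Bekka, P. de la Harpe, and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BP} M. Boileau and J. Porti, \emph{Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque \textbf{272} (2001).

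\bibitem{Cho} I. Choi, \emph{Pseudo-Anosovs are exponentially generic in mapping class groups}, Geom. Topol. \textbf{28} (2024).

\bibitem{EMR} A. Eskin, M. Mirzakhani, and K. Rafi, \emph{Counting closed geodesics in strata}, Invent. Math. \textbf{215} (2019), 535--607.

\bibitem{FTW} D. Futer, S. J. Taylor, and W. Worden, \emph{Random veering triangulations are not geometric}, Groups Geom. Dyn. \textbf{14} (2020), 1077--1126.

\bibitem{GM} V. Gadre and J. Maher, \emph{The stratum of random mapping classes}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 2666--2682.

\bibitem{GaM} F. Gardiner and H. Masur, \emph{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. \textbf{16} (1991), 209--237.

\bibitem{Gou} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. \textbf{4} (2022), 635--671.

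\bibitem{Gue06} F. Gu\'eritaud, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, with an appendix by D. Futer, Geom. Topol. \textbf{10} (2006), 1239--1284.

\bibitem{Gue16} F. Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. \textbf{9} (2016), 957--983.

\bibitem{Ham} U. Hamenst\"adt, \emph{Train tracks and the Gromov boundary of the complex of curves}, London Math. Soc. Lecture Note Ser. \textbf{329} (2006), 187--207.

\bibitem{HIS} C. D. Hodgson, A. Issa, and H. Segerman, \emph{Non-geometric veering triangulations}, Exp. Math. \textbf{25} (2016), 17--45.

\bibitem{Kla} E. Klarreich, \emph{The boundary at infinity of the curve complex and the relative Teichm\"uller space}, Groups Geom. Dyn. \textbf{16} (2022), 705--723.

\bibitem{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

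\bibitem{Lac} M. Lackenby, \emph{The canonical decomposition of once-punctured torus bundles}, Comment. Math. Helv. \textbf{78} (2003), 363--384.

\bibitem{Lan} E. Lanneau, \emph{Connected components of the strata of the moduli spaces of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 1--56.

\bibitem{Mah} J. Maher, \emph{Exponential decay in the mapping class group}, J. Lond. Math. Soc. \textbf{86} (2012), 366--386.

\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{NZ} W. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem{PS} A. Parlak and H. Segerman, \emph{Drilling veering triangulations with applications to pseudo-Anosov flows}, arXiv:2610.12302.

\bibitem{Pen} R. Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. \textbf{310} (1988), 179--197.

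\bibitem{Thu78} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1978--1981.

\bibitem{Thu82} W. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\bibitem{Wal} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\bibitem{Wor} W. Worden, \emph{Experimental statistics of veering triangulations}, Exp. Math. \textbf{29} (2020), 101--122.

\bibitem{Zor} A. Zorich, \emph{Explicit Jenkins--Strebel representatives of all strata of Abelian and quadratic differentials}, J. Mod. Dyn. \textbf{2} (2008), 139--185.

\end{thebibliography}

\end{document}
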